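\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Gauss--Bonnet form and Ricci flow on locally homogeneous
4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isenberg, Jackson and Lu showed that diagonal Ricci flows on the compact
homogeneous 4-geometries are of Type III whenever they exist for all time. We
give a short proof that needs no diagonalization and yields $|\Rm|\le 40/t$ for
every such immortal solution, diagonal or not. It uses the vanishing of the
Gauss--Bonnet form on a unimodular Lie group and one differential inequality. We
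also recover the decay rates and collapsed limits of the diagonal solutions.
\end{abstract}

\section*{0. Introduction}

The Ricci flow of a homogeneous metric is a system of ordinary differential
equations. Isenberg and Jackson \cite{IJ} studied this system for the
three dimensional model geometries. Isenberg, Jackson and Lu \cite{IJL} took up
dimension four, where the flow need not keep a metric diagonal. They located
families that do stay diagonal and computed the sectional curvatures of each.
They concluded that the solutions existing for all time are of Type III in the
sense of \cite{Ha95}, that is, $t|\Rm|$ is bounded. Lott \cite{Lo} then found the
expanding solitons that these solutions approach.

B\"ohm \cite{Bo} later proved the Type III property for homogeneous flows in every
dimension, and B\"ohm, Lafuente and Simon \cite{BLS} obtained a constant depending
only on the dimension. The key step in \cite{BLS} is the gap theorem
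$|\Rm|\le C(n)|\Ric|$. It is proved by contradiction, using Cheeger--Gromov limits
of incomplete locally homogeneous spaces, $W^{2,p}$ estimates in harmonic
coordinates, and the flatness of Ricci-flat locally homogeneous metrics. Recently
Wood \cite{Wo} used a bracket flow to prove Type III bounds on nilpotent bundles
over a circle.

On a unimodular Lie group of dimension four, the gap theorem can be replaced by
an identity:
\[
|\Rm|^2=4|\Ric|^2-R^2 .
\]
Here $R$ is the scalar curvature. If the group has a cocompact lattice, this is
just the Gauss--Bonnet formula on a parallelizable quotient. The identity makes
$2|\Ric|-9R$ satisfy a Riccati inequality, which gives the main result.

\begin{theorem}
Let $g(t)$, $0\le t<T$, be a maximal homogeneous Ricci flow on any of the
geometries of section 1. Then for $0<t<T$,
\[
|\Rm|\le\frac{40}{t}+\frac{18}{T-t},
\]
where the last term is zero if $T=\infty$. In particular, the solution is of
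Type III if $T=\infty$ and of Type I if $T<\infty$.
\end{theorem}

The finer description of the diagonal families in \cite{IJL} can also be recovered
briefly, since no sectional curvatures are now needed.

\begin{theorem}
Let $g(t)$ be a diagonal solution in one of the classes A1--A10, or any solution
in one of the classes B1--B10.

(a) In A1, in A3 with $k=0$, and in B7--B10, the volume-normalized flow converges
to a metric of constant sectional or constant holomorphic sectional curvature.

(b) In the other cases among A2--A9, we have $T=\infty$ and
$c/t\le|\Rm|\le40/t$ for $t\ge1$, with $c>0$. On a closed quotient
$\Gamma\backslash G$ the volume-normalized flow collapses to a flat manifold or
orbifold of dimension 1, 2 or 3, identified in Proposition 4.

(c) In A10 and B1--B6, the solution is, or after rescaling approaches, a product
of lower dimensional spaces of constant curvature.
\end{theorem}

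The plan of combining a bound on $\Rm$ by $\Ric$ with the equation
$R'=2|\Ric|^2$ comes from \cite{Bo,BLS}; see also \cite{La}. The Gauss--Bonnet
formula has been used before for integral estimates along four dimensional Ricci
flows \cite{FZZ,Si}. The identity above follows at once from classical formulas.
Our contribution is its use to replace both the compactness argument and the
case-by-case curvature computations. The equations and several conserved
quantities in \S2.3 appear in \cite{IJ,IJL}, and we derive them again.

Section 1 lists the geometries. Section 2 treats the Lie groups, and section 3
the remaining spaces. The proof of Theorem 1 consists of \S2.1, \S2.2 and the
first paragraph of section 3.

\section*{1. The homogeneous 4-geometries}

We consider the geometries of \cite[\S1]{IJL}, with the same labels. They model
the closed locally homogeneous 4-manifolds, and we work on the universal cover.
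Norms are full tensor norms, so $|\Rm|^2=\sum R_{ijkl}^2$ in an orthonormal frame.
A prime denotes $d/dt$.

\subsection*{1.1 Unimodular Lie groups}

Category A consists of all left-invariant metrics on simply connected four
dimensional Lie groups $G$ that are unimodular, meaning $\tr\ad X=0$ for all $X$.
This is all that Theorem 1 uses. For Theorem 2 we need the nonzero brackets of
each class, where $k$ is a real parameter.

\begin{center}
\begin{tabular}{ll}
A1 & none\\
A2 & $[X_1,X_4]=X_1$, \ $[X_2,X_4]=kX_2$, \ $[X_3,X_4]=-(k+1)X_3$\\
A3 & $[X_1,X_4]=kX_1+X_2$, \ $[X_2,X_4]=-X_1+kX_2$, \ $[X_3,X_4]=-2kX_3$\\
A4 & $[X_1,X_4]=X_2$\\
A5 & $[X_1,X_4]=-\frac12X_1+X_2$, \ $[X_2,X_4]=-\frac12X_2$, \ $[X_3,X_4]=X_3$\\
A6 & $[X_1,X_4]=X_2$, \ $[X_2,X_4]=X_3$\\
A7, A8 & $[X_2,X_3]=-\delta X_4$, \ $[X_3,X_1]=X_2$, \ $[X_1,X_2]=\delta X_3$\\
A9, A10 & $[X_2,X_3]=X_1$, \ $[X_3,X_1]=X_2$, \ $[X_1,X_2]=\delta X_3$
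\end{tabular}
\end{center}

\noindent Here $\delta=-1$ in A7 and A9, and $\delta=1$ in A8 and A10.

\subsection*{1.2 Geometries with nontrivial isotropy}

Category B consists of the following symmetric spaces, with an arbitrary scale on
each factor. The classes B1--B6 are
\[
H^3\times\mathbb R,\quad S^2\times\mathbb R^2,\quad H^2\times\mathbb R^2,\quad
S^2\times S^2,\quad S^2\times H^2,\quad H^2\times H^2,
\]
and B7--B10 are $\mathbb CP^2$, $\mathbb CH^2$, $S^4$ and $H^4$.

\section*{2. The Ricci flow on unimodular Lie groups}

\subsection*{2.1 A curvature identity}

\begin{proposition}
Every left-invariant metric on a four dimensional unimodular Lie group satisfies
$|\Rm|^2=4|\Ric|^2-R^2$. In particular $|\Rm|\le2|\Ric|$.
\end{proposition}

\begin{proof}
Choose a left-invariant orthonormal frame, with volume form $dv$. The connection
matrix $\omega$ and the curvature matrix $\Omega=d\omega+\omega\wedge\omega$ are
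then left-invariant. For $\mathfrak{so}(4)$-valued forms put
$P(\alpha,\beta)=\sum\epsilon_{ijkl}\,\alpha_{ij}\wedge\beta_{kl}$. The
Gauss--Bonnet form has two standard expressions:
\[
(|\Rm|^2-4|\Ric|^2+R^2)\,dv=P(\Omega,\Omega)
=d\,P\bigl(\omega,\,d\omega+\tfrac23\,\omega\wedge\omega\bigr).
\]
The first is the expansion of
$\frac14\sum\epsilon_{ijkl}\epsilon_{pqrs}R_{ijpq}R_{klrs}$ (cf.
\cite[Chapter 6]{B}). The second is the Chern--Simons formula \cite{CS} for the
invariant bilinear form $P$.

The 3-form on the right is left-invariant, so it equals $\iota_Xdv$ for a
left-invariant vector field $X$. Its exterior derivative is
$\mathcal L_Xdv=-(\tr\ad X)\,dv=0$.
\end{proof}

\subsection*{2.2 The Type III estimate}

\begin{proposition}
Let $g(t)$, $0\le t<T\le\infty$, be a four dimensional homogeneous Ricci flow with
$|\Rm|\le2|\Ric|$ at all times. Then
\[
|\Rm|\le9R+\frac{40}{t}\qquad\text{and}\qquad R\le\frac{2}{T-t}.
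\]
\end{proposition}

\begin{proof}
Put $f=|\Ric|$, so that $|R|\le2f$. If $f$ vanishes at some time, the solution is
stationary and flat. We may therefore assume $f>0$.

Hamilton's evolution equations \cite[\S7]{Ha82} give
\[
(\partial_t-\Delta)R=2|\Ric|^2,\qquad
(\partial_t-\Delta)|\Ric|^2=-2|\nabla\Ric|^2+4\sum R_{ikjl}R_{ij}R_{kl}.
\]
Both Laplacians vanish by homogeneity. By Cauchy--Schwarz the last term is at most
$4|\Rm|f^2\le8f^3$. Hence
\[
R'=2f^2,\qquad f'\le4f^2 .
\]
The function $Q=2f-9R$ thus satisfies $Q'\le-10f^2$ and $Q\le20f$. If $Q(t)>0$,
then $Q>0$ on $[0,t]$ because $Q$ decreases. On this interval $Q'\le-Q^2/40$, so
$1/Q(t)\ge t/40$. In every case $Q\le40/t$, and therefore
\[
|\Rm|\le2f=9R+Q\le9R+40/t .
\]

Finally, $R'\ge R^2/2$. If $R(t)>0$, then on $[t,T)$ the function $1/R$ is
positive and has derivative at most $-1/2$. This forces $T-t\le2/R(t)$.
\end{proof}

\medskip
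Propositions 1 and 2 prove Theorem 1 in category A.

\subsection*{2.3 The diagonal solutions}

We turn to Theorem 2. Call a solution \textbf{diagonal} if for all $t$
\[
g(t)=A\theta_1^2+B\theta_2^2+C\theta_3^2+D\theta_4^2,
\]
where the $\theta_i$ are dual to a fixed basis with the brackets of \S1.1. In A9
and A10 we also allow $X_4$ to be replaced by $X_4+Y$, provided $\ad Y$ is
skew-symmetric for each $g(t)$. Here $Y\in\mathbb RX_3$ in A9 and
$Y\in\mathfrak{su}(2)$ in A10. By the Koszul formula the new field is parallel, so
the metric is still a Riemannian product and the equations for $A,B,C,D$ are
unchanged.

This definition includes every family in \cite{IJL}. Only their family A7ii is
presented in another form. There $\ad Y_1$ is self-adjoint on the span of
$Y_2,Y_3$, with eigenvalues $\pm1$, and the flow only rescales the metric on this
plane. Taking the sum and difference of eigenvectors of equal length, and
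rescaling $Y_4$, gives a basis of the required kind.

We write $u\asymp v$ if $u/v$ stays between positive constants as $t\to T$.

\begin{proposition}
A diagonal solution in A1 is flat. In A3 with $k=0$ it converges exponentially to
a flat metric. In the other classes its coefficients have the following orders.

\begin{center}
\begin{tabular}{l|cccc}
class & $A$ & $B$ & $C$ & $D$\\ \hline
A2, A3 $(k\ne0)$ & $1$ & $1$ & $1$ & $t$\\
A4 & $t^{1/3}$ & $t^{-1/3}$ & $1$ & $t^{1/3}$\\
A5 & $(\log t)^{1/2}$ & $(\log t)^{-1/2}$ & $1$ & $t$\\
A6 & $t^{1/3}$ & $1$ & $t^{-1/3}$ & $t^{2/3}$\\
A7 & $t$ & $t^{1/3}$ & $t^{1/3}$ & $t^{-1/3}$\\
A8 & $1$ & $t^{1/3}$ & $t^{1/3}$ & $t^{-1/3}$\\
A9 & $t$ & $t$ & $1$ & $1$\\
A10 & $T-t$ & $T-t$ & $T-t$ & $1$
\end{tabular}
\end{center}

\noindent In every row but the last, $T=\infty$ and $R\le-c/t$ for $t\ge1$, with
$c>0$. In A10, $T<\infty$ and the ratios of $A,B,C$ tend to $1$. Moreover
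$B/C\to1$ in A7 and A8, and $A/B\to1$ in A9.
\end{proposition}

Three of the classes reduce to the same planar system.

\begin{lemma}
Let $\kappa\ge0$, and suppose that on $[0,\infty)$ we have $u>0$ and
\[
r'=-\frac{4\sinh r}{u},\qquad u'=2\cosh r-2+\kappa .
\]
Then $r\to0$. If $\kappa>0$, then $u/t\to\kappa$. If $\kappa=0$, then $u$ has a
positive limit and $r$ decays exponentially.
\end{lemma}

\begin{proof}
We have $|r|'\le-4|r|/u$. So $u'$ is bounded, $\int^\infty dt/u=\infty$, and
$r\to0$. It follows that $u'\to\kappa$. If $\kappa=0$, differentiation shows that
$u\cosh(r/2)$ is constant, which gives the last claim.
\end{proof}

\medskip
\begin{proof}[Proof of Proposition 3]
Let $e_i=X_i/|X_i|$. The Ricci formula for unimodular groups \cite[7.38]{B} gives
\[
(\log|X_m|^2)'=\sum_i|[e_m,e_i]|^2+\tr\bigl((\ad e_m)^2\bigr)
-\sum_{i<j}\langle[e_i,e_j],e_m\rangle^2 .
\]
All the equations below are instances of this, and $-2R=(\log ABCD)'$. Outside
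A10 the resulting expression for $-2R$ is nonnegative. Then $|\Rm|\le40/t$ by
Proposition 2. Hence $g(t)$ stays in a compact set of inner products on bounded
time intervals, and $T=\infty$. The class A1 is trivial.

\smallskip
\textbf{A2, A3, A5.} Here $AB$ and $C$ are constant, so $-2R=D'/D$.

In A2, $A$ is constant and $D'=4(k^2+k+1)$.

In A3, the pair $r=\log(A/B)$, $u=D$ solves the system of Lemma 1 with
$\kappa=12k^2$. If $k=0$, the metric converges exponentially to one with $A=B$.
This limit is Ricci-flat, hence flat by Proposition 1.

In A5, $D'=3+B/A$ and $(A/B)'=2/D$. Thus $B/A$ decreases, $D\asymp t$, and
$A/B\asymp\log t$.

\smallskip
\textbf{A4, A6.} Put $E=B/(AD)$. Put $F=0$ in A4 and $F=C/(BD)$ in A6. Then
\[
(\log A,\log B,\log C,\log D)'=(E,\ F-E,\ -F,\ E+F).
\]
So $-2R=E+F$, $E'=-3E^2$ and $F'=-3F^2$. Each nonzero one of $E,F$ has the form
$1/(3t+\mathrm{const})$, and integration gives the two rows.

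\smallskip
\textbf{A7, A8.} Put $F=D/(BC)$. Then $(\log D)'=-F$ and $(\log BC)'=2F$, so
$F'=-3F^2$. Hence $D\asymp t^{-1/3}$ and $BC\asymp t^{2/3}$. The pair
$r=\log(B/C)$, $u=A$ solves the system of Lemma 1, with $\kappa=4$ in A7 and
$\kappa=0$ in A8. Also $-2R=F+A'/A\ge F$.

\smallskip
\textbf{A9, A10.} Here $D$ is constant and
\[
A'=\frac{(B-\delta C)^2-A^2}{BC},\quad
B'=\frac{(A-\delta C)^2-B^2}{AC},\quad
C'=\frac{(A-B)^2-C^2}{AB}.
\]

In A9, symmetry and uniqueness let us assume $A\ge B$ for all time. We compute
\begin{align*}
\Bigl(\log\frac AB\Bigr)'&=-\frac{2(A-B)(A+B+C)}{ABC}
\le-\frac2A\Bigl(\frac AB-1\Bigr),\\
\Bigl(\log\frac CB\Bigr)'&=-\frac{2(B+C)(A-B+C)}{ABC}<0 .
\end{align*}
Since $B'\ge2$ and $A'\le2+C/B$, we get $A\asymp B\asymp t$. The first inequality
then gives $A/B\to1$. The same formulas show that $C^2A/B$ decreases, while
$(1/C)'\le1/(AB)$ is integrable. Thus $C\asymp1$. Finally,
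\[
-2R=\frac{(A-B)^2+C^2+2C(A+B)}{ABC}\ge\frac2B .
\]

In A10 we may likewise assume $A\ge B\ge C$. Then
\begin{gather*}
\Bigl(\log\frac AC\Bigr)'=-\frac{2(A-C)(A-B+C)}{ABC}
\le-\frac2B\Bigl(1-\frac CA\Bigr),\\
-(A/C)^2\le A'\le C/B-2\le-1 .
\end{gather*}
So $A/C$ is bounded, and the solution continues until $A$ reaches zero. This
happens at a finite time $T$, with $A\asymp B\asymp C\asymp T-t$. Since
$\int^Tdt/B=\infty$, the first inequality gives $A/C\to1$.
\end{proof}

\subsection*{2.4 The collapsed limits}

Up to a constant factor and a change of time, the volume-normalized flow is
$g_N=(ABCD)^{-1/4}g$. Let $K$ be the connected subgroup generated by those $X_i$
whose $g_N$-length tends to zero. These generators are read off from
Proposition 3.

\begin{proposition}
Let $\Gamma$ be a cocompact lattice in $G$, and let $p\in M=\Gamma\backslash G$.
For a diagonal solution, $(M,g_N,p)$ has the following pointed Gromov--Hausdorff
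limit as $t\to T$.

\begin{center}
\begin{tabular}{l|l|l}
class & generators of $K$ & limit\\ \hline
A2, A3 $(k\ne0)$, A5, A10 & $X_1,X_2,X_3$ & line\\
A4, A6 & $X_2,X_3$ & plane\\
A7 & $X_4$ & flat $\mathbb R\times T^2$\\
A8 & $X_1,X_4$ & plane\\
A9 & $X_3,X_4$ & plane
\end{tabular}
\end{center}

\noindent In A8 and A9, the plane is replaced by a flat cone
$\mathbb R^2/\mathbb Z_m$ if $p$ lies on one of finitely many exceptional fibers.
\end{proposition}

\begin{proof}
We use three standard facts \cite[Chapters I--III]{Ra}.

(i) A lattice in a simply connected solvable group meets the nilradical in a
cocompact lattice.

(ii) A lattice in a simply connected nilpotent group meets the center and the
commutator subgroup in cocompact lattices.

(iii) If $S$ is a finite subset of a cocompact lattice $\Gamma$, then $\Gamma$
meets the centralizer of $S$ in a cocompact subgroup of that centralizer.

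Outside A8 and A9, the subgroup $K$ is normal. It is the nilradical (A2, A3, A5),
the center (A4), the commutator subgroup (A6), the center of the nilradical (A7),
or $SU(2)$ (A10). So $\Gamma\cap K$ is cocompact in $K$.

In A8 and A9, $G/K$ is the Euclidean or the hyperbolic plane respectively. The
group $G$ acts on it by isometries, with kernel the center $Z$, and $Z$ is
cocompact in $K$. The centralizer of $\Gamma$ is $Z$. In A8, an element commuting
with $\Gamma$ centralizes a lattice in the nilradical, hence the whole nilradical,
and so is central. In A9, such an element has bounded displacement on the
hyperbolic plane, and so acts trivially. Applying (iii) to generators of $\Gamma$
shows that $\Gamma\cap Z$ is cocompact in $Z$.

In all cases, then, $\Gamma$ acts on $G/K$ through a discrete group, and the
fibers of $M\to\Gamma\backslash G/K$ have bounded $g(0)$-diameter. Their
$g_N$-diameters therefore tend to zero. The projection is a Riemannian submersion
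when the base is given the remaining coefficients of $g_N$. In A8 and A9 we must
first make the two base coefficients equal, which changes distances by a factor
$1+o(1)$. So $M$ and the base have the same pointed limit.

Outside A7, the base is a circle, a flat 2-torus, or a closed flat or hyperbolic
2-orbifold, and it is stretched without bound in every direction. Its limit is a
line, a plane, or the tangent cone at an orbifold point.

In A7 the base is a bundle of flat 2-tori over a circle whose length tends to
infinity. With $F=D/(BC)$ as before,
\[
\frac{B^4}{ABCD}=\frac{(B/C)^2}{AF}\to\frac34 ,
\]
and the same holds for $C$. So the metrics on the tori converge. On a ball of
fixed radius the variation of the circle coordinate tends to zero, and the limit
is a flat $\mathbb R\times T^2$.
\end{proof}

\medskip
Theorem 1 and Propositions 3 and 4 prove Theorem 2 in category A.

\medskip
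\textbf{Remark.} Three details differ from the wording of \cite{IJL}. In A3 with
$k=0$, the curvature decays exponentially and there is no collapse. In the family
A9ii, the coefficient $D$ is constant, as formula (15) of that paper also shows.
In A8 and A9, cones occur at exceptional base points.

\section*{3. The Ricci flow on the remaining geometries}

A metric in category B is a product of Einstein factors $g_i$, with
$\Ric(g_i)=\lambda_ig_i$. Its Ricci flow is
\[
g(t)=\sum_i(1-2\lambda_it)\,g_i .
\]
A factor of constant curvature and dimension $n\ge2$ has
$|\Rm|^2=\frac{2}{n-1}|\Ric|^2$. The spaces $\mathbb CP^2$ and $\mathbb CH^2$ have
$|\Rm|^2=\frac43|\Ric|^2$. Both squared norms add under products, so
$|\Rm|\le2|\Ric|$ and Proposition 2 applies. This completes the proof of
Theorem 1.

In B7--B10 there is a single factor, so the volume-normalized flow is stationary.
In B1--B6 the solution remains a product of spaces of constant curvature. This
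completes the proof of Theorem 2.

\section*{4. Conclusion}

The Type III property in dimension four rests on one exact form and one Riccati
inequality. The argument applies to all left-invariant metrics on unimodular
groups and gives explicit constants, which we have not tried to optimize. Unlike
the results of \cite{Bo,BLS}, it is special to dimension four.

We have not identified the collapsed limits of nondiagonal solutions, but the
identity does show that their normalized curvature tends to zero. Since
$|\Rm|^2=|W|^2+2|\Ric|^2-R^2/3$, where $W$ is the Weyl tensor, Proposition 1 gives
$|\Ric|^2\ge R^2/3$. Hence $R'\ge2R^2/3$, so $R\ge-3/(2t)$ and the volume element
is $O(t^{3/2})$. By Theorem 1, the volume-normalized curvature of every immortal
solution in category A is $O(t^{-1/4})$.

\end{document}
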